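# Axiomatizing Euclidean space by regions: completeness, and the independence of categoricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete local contact algebras are dual to locally compact Hausdorff spaces. We ask whether elementary axioms single out Euclidean space among them. For $n\ge2$ we give one first-order axiom whose complete models are exactly the complete algebras elementarily equivalent to that of $\mathbb R^n$. Its only metrizable model is $\mathbb R^n$. The axiom is categorical if and only if there is no Suslin line and no Lusin set. If either exists, no system of axioms is categorical, even in $L_{\infty\omega}$. The same holds for every closed connected manifold of dimension at least two. We also determine the definable relations between Euclidean regions, and solve an open problem on the decidability of quantifier-free spatial logics.

## 1. Introduction

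Whitehead and de Laguna proposed to found the theory of space on regions and contact instead of points. A *region* of a space $X$ is a regular closed set. The regions form a complete Boolean algebra $\mathrm{RC}(X)$, which we equip with the relations "$a$ touches $b$" ($a\cap b\neq\emptyset$) and "$a$ is bounded" (compact).

De Vries [dV] and Roeper [R] showed that, for locally compact Hausdorff $X$, this structure determines $X$. The structures that arise are the *complete local contact algebras*, defined by finitely many first-order axioms together with Boolean completeness. Dimov extended this correspondence to a duality. Dimov, Ivanova-Dimova and Tholen [DIT] gave that duality a new proof and more natural morphisms.

These results axiomatize locally compact space in general. The original aim was Euclidean space, which leads to the following question.

> Can one add first-order axioms about regions so that $\mathrm{RC}(\mathbb R^n)$ is the only complete model?

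Completeness would then be the only higher-order axiom, as it is for the ordered field of real numbers. Some such axiom is needed, by the Löwenheim–Skolem theorem.

### Previous results

- Dimov [Di] constructed $\mathrm{RC}(\mathbb R^n)$ from the natural numbers without using points. This is a construction of the algebra, not an axiomatization.
- Pratt and Schoop [PS] axiomatized the theory of *polygonal* regions of the plane, using an infinitary rule.
- For lattices of closed sets, first-order characterizations go back to Henson, Jockusch, Rubel and Takeuti [HJRT]. Bankston [Ba] characterized topological graphs among locally connected metrizable compacta.
- Kim, Koberda and de la Nuez González [KKN] characterized each compact connected manifold by a sentence about its homeomorphism group. Hanson, Koberda, de la Nuez González and Rosendal [HKNR] showed that first-order rigidity of these groups for arbitrary connected manifolds is independent of ZFC. In both papers the competing spaces are assumed to be second countable manifolds.
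- Davis [Da1] determined the definable relations between regions for affine and metric languages. For the topological language he treated relations between polyhedra [Da2].
- Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev [KNPZ] proved three quantifier-free logics of connected regions undecidable over $\mathrm{RC}(\mathbb R^2)$ and over polyhedra. They left all three open over $\mathrm{RC}(\mathbb R^n)$ for $n\ge3$.

### New results

In Theorems A and B, $n\ge2$ and $M$ is either $\mathbb R^n$ or a closed connected topological $n$-manifold.

**Theorem A.** *There is a first-order sentence $\sigma_M$ such that, for every locally compact Hausdorff space $X$, the following are equivalent:*

1. *$\mathrm{RC}(X)\models\sigma_M$;*
2. *$\mathrm{RC}(X)$ and $\mathrm{RC}(M)$ are elementarily equivalent;*
3. *$\mathrm{RC}(X)$ and $\mathrm{RC}(M)$ are $L_{\infty\omega}$-equivalent.*

*If $X$ is metrizable, these hold if and only if $X$ is homeomorphic to $M$.*

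A *Lusin set* is an uncountable set of reals that meets every nowhere dense set in a countable set.

**Theorem B.** *The following are equivalent:*

1. *$\mathrm{RC}(M)$ is, up to isomorphism, the only complete local contact algebra satisfying $\sigma_M$;*
2. *some set of $L_{\infty\omega}$-sentences characterizes $\mathrm{RC}(M)$ among complete local contact algebras;*
3. *there is no Suslin line and no Lusin set.*

Condition 3 follows from Martin's axiom $\mathrm{MA}_{\aleph_1}$ and fails under the continuum hypothesis. So **the question above is independent of ZFC for every $n\ge2$**.

**Theorem C.** *For $n\ge2$, a relation on $\mathrm{RC}(\mathbb R^n)$ is first-order definable without parameters if and only if it is invariant under homeomorphisms and its set of codes is definable without parameters in second-order arithmetic.*

Following [KNPZ], let $\mathcal Bc$ be the quantifier-free language with the Boolean operations and the predicate "is connected". The language $\mathcal Cc$ adds contact. The language $\mathcal Cc^\circ$ has the Boolean operations, contact, and the predicate "has connected interior".

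**Theorem D.** *For $n\ge3$, satisfiability over $\mathrm{RC}(\mathbb R^n)$ is undecidable for each of $\mathcal Bc$, $\mathcal Cc$ and $\mathcal Cc^\circ$.*

The sentence $\sigma_M$ uses coding and is not a short geometric postulate. Its main ingredient is Proposition 2: a game with a fixed number of rounds decides whether two tuples of arbitrarily wild regions are homeomorphic. Dimension one is not treated.

## 2. Preliminaries

Spaces are Hausdorff. Manifolds are second countable and have no boundary. A space is *ccc* if every disjoint family of nonempty open sets is countable.

For regions we write $a^*$ for the complement, $a-b=a\wedge b^*$, and $\partial a=a\cap a^*$. We write $a\ll b$ if $a$ does not touch $b^*$, that is, if $a\subseteq\operatorname{int}b$. For a region $e$,
$$e\cap\partial a=\emptyset\iff e\wedge a\ll a\ \text{ and }\ e\wedge a^*\ll a^*. \tag{1}$$

By Karp's theorem, two structures are $L_{\infty\omega}$-equivalent, written $\equiv_{\infty\omega}$, exactly when there is a back-and-forth system between them. This is a nonempty family of finite partial isomorphisms, each of which extends within the family to include any given element of either structure.

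Two maps are *$\mathcal A$-close*, for an open cover $\mathcal A$, if their values at each point lie in a common member of $\mathcal A$. A proper map $g:U\to V$ is a *$\mathcal B$-equivalence* if there are a proper map $f:V\to U$ and proper homotopies $gf\simeq\mathrm{id}$ and $fg\simeq\mathrm{id}$ with the following property. Each track of the first homotopy, and the $g$-image of each track of the second, lies in a member of $\mathcal B$.

**The α-approximation theorem.** *Let $V$ be an $n$-manifold, $n\ge2$, with an open cover $\mathcal A$. There is an open cover $\mathcal B$ of $V$ such that every $\mathcal B$-equivalence from an $n$-manifold to $V$ is $\mathcal A$-close to a homeomorphism.*

This is due to Chapman and Ferry [CF] for $n\ge5$, to Ferry and Weinberger [FW] for $n=4$, and to Jakobsche [Ja] for $n=2,3$. The case $n=3$ uses the Poincaré conjecture, proved by Perelman. For disconnected manifolds one applies it to each component.

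In a compact ccc space, every open set $O$ has a dense subset of the form $\{f>0\}$ with $f\ge0$ continuous. Indeed, take the union of a maximal disjoint family of cozero subsets of $O$.

**Lemma 1.** *In a compact, locally connected ccc space, every closed nowhere dense set $F$ lies in the boundary of a region.*

*Proof.* Choose a continuous $f\ge0$ such that $\{f>0\}$ is dense and misses $F$. Let $c$ be the closure of $\{x: f(x)>0,\ \sin(1/f(x))>0\}$. On a connected neighbourhood of a point of $F$, the function $f$ takes all sufficiently small positive values. So that neighbourhood meets both $c$ and its complement. ∎

## 3. Seven rounds detect a homeomorphism

A countable family of regions is *thin* if the union of its boundaries is nowhere dense. Let $\mathbf a$ and $\mathbf b$ be thin families in spaces $X$ and $Y$, with the same index set.

- Write $\mathbf a\sim_0\mathbf b$ if $a_i\mapsto b_i$ extends to an isomorphism of the generated Boolean subalgebras that preserves and reflects contact.
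- Write $\mathbf a\sim_{m+1}\mathbf b$ if for every thin sequence $\mathbf c$ in $X$ there is a thin sequence $\mathbf d$ in $Y$ with $\mathbf{ac}\sim_m\mathbf{bd}$, and conversely.

This is an Ehrenfeucht–Fraïssé game whose moves are thin sequences.

**Proposition 2.** *Let $X,Y$ be closed $n$-manifolds, $n\ge2$, and let $\bar a,\bar b$ be finite tuples of regions. Then $\bar a\sim_7\bar b$ if and only if some homeomorphism $X\to Y$ carries $\bar a$ to $\bar b$.*

*Proof.* A homeomorphism provides an answer to every move. For the converse, fix metrics on $X$ and $Y$, and put
$$F=\bigcup\partial a_i,\qquad G=\bigcup\partial b_i,\qquad U=X\setminus F,\qquad V=Y\setminus G.$$

**Step 1: grids.** A *grid* on $U$ is a countable family of regions of $X$, called cells, that are contained in $U$ and form a locally finite cover of $U$. Empty cells are allowed. Grids are thin.

A family of regions contained in $U$ is a grid exactly when every region $e\subseteq U$ touches only finitely many of them and lies below the join of those. By (1), "$e\subseteq U$" is a quantifier-free condition on $e$ and $\bar a$. Hence, as long as one round remains, the answer to a grid on $U$ is a grid on $V$, and conversely.

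**Step 2: matchings.** A *matching* is a pair of grids $(c_j)$ on $U$ and $(d_j)$ on $V$ such that $c_i$ touches $c_j$ if and only if $d_i$ touches $d_j$.

Call two points of the disjoint union $U\sqcup V$ adjacent if both lie in some $c_j\sqcup d_j$. Let $\delta$ be the resulting graph distance, which may be infinite. By local finiteness:

- each point $z$ has an open neighbourhood $N(z)$, on its own side, all of whose points are within $\delta$-distance $1$ of $z$;
- the points within a fixed $\delta$-distance of a compact set lie in finitely many cells.

Let $\mathcal C$ be an open cover of $U\sqcup V$. The matching is *$\mathcal C$-fine* if every subset of $U$ or of $V$ with $\delta$-diameter at most $10$ lies in a member of $\mathcal C$.

Two rounds suffice to produce a $\mathcal C$-fine matching. Using iterated star refinements, choose a grid on $U$ such that the cells reachable from any one cell by at most ten successive contacts lie together in a member of $\mathcal C$. Play this grid, and then play a similar grid on $V$. On each side, form all meets of cells, one from each grid that has appeared so far. These meets form a $\mathcal C$-fine matching.

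We do this three times, using six rounds. We obtain distances $\delta_0\le\delta_1\le\delta_2$ and open covers $\mathcal N_\ell=\{N_\ell(z)\}$. The three matchings are chosen as follows.

- *Matching 0.* Let $\mathcal A$ consist of the connected open sets $W\subseteq U$ with $\operatorname{diam}W<\operatorname{dist}(W,F)$, and the analogous subsets of $V$. Distance to the empty set is infinite. Let $\mathcal B$ be the cover of $V$ that the α-approximation theorem provides for $\mathcal A$. Make the matching $\mathcal A$-fine, and $\mathcal B$-fine on $V$.
- *Matching 1.* Manifolds are ANRs. So there is an open cover $\mathcal C$ such that $\mathcal C$-close maps into $U$, or into $V$, are homotopic with each track in a member of $\mathcal N_0$. Make the matching $\mathcal C$-fine.
- *Matching 2.* Embed $V$ as a closed subset of a Euclidean space, with a neighbourhood retraction $r$. Cover $V$ by open Euclidean balls $B$ in the domain of $r$ such that $r(B)$ lies in a member of $\mathcal N_1$. Do the same for $U$. Make the matching fine for these covers.

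**Step 3: a homeomorphism $U\to V$.** For each $x\in U$ choose $y_x\in V$ with $\delta_2(x,y_x)=1$. Let $(\lambda_x)$ be a locally finite partition of unity subordinate to $(N_2(x))_{x\in U}$. Put
$$g(z)=r\Big(\sum_x\lambda_x(z)\,y_x\Big).$$
The point $y_z$ and the points $y_x$ with $\lambda_x(z)>0$ form a set of $\delta_2$-diameter at most $4$. They therefore lie in one ball $B$. So $g:U\to V$ is well defined and continuous, and $g(z),y_z\in r(B)$. This gives $\delta_1(z,g(z))\le3$. Symmetrically, we obtain $f:V\to U$ with $\delta_1(z,f(z))\le3$.

The maps $fg$ and $gf$ move points by $\delta_1$-distance at most $6$. They are thus $\mathcal C$-close to the identity, and so homotopic to it with tracks of $\delta_0$-diameter at most $2$. The $g$-image of such a track in $U$ has $\delta_0$-diameter at most $8$. All these maps and homotopies move points a bounded $\delta_0$-distance, so they are proper.

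Hence $g$ is a $\mathcal B$-equivalence. It is therefore $\mathcal A$-close to a homeomorphism $h:U\to V$.

**Step 4: extension to $X$.** Let $c_j,d_j$ now denote the cells of matching 0, and let $x\in c_j$. Each of the sets $c_j$, $d_j\cup\{g(x)\}$ and $\{g(x),h(x)\}$ lies in a member of $\mathcal A$. Consequently:

(i) $c_j$ lies in one component of $U$, and $d_j\cup\{h(x)\}$ lies in one component of $V$;

(ii) all points of $c_j$ are within $\operatorname{dist}(x,F)$ of $x$, and all points of $d_j$ are within $3\operatorname{dist}(h(x),G)$ of $h(x)$.

Let $\Gamma\subseteq X\times Y$ be the closure of the graph of $h$. It projects onto both factors. Its points outside the graph lie in $F\times G$. By (ii), for each such point $(x,y)$ there are indices $j_k$ with $c_{j_k}\to x$ and $d_{j_k}\to y$.

Let $(x',y')$ be another such point, with indices $j'_k$, and suppose $y\ne y'$. Choose non-touching regions of $Y$ containing almost all $d_{j_k}$ and almost all $d_{j'_k}$ respectively, and play them in the seventh round. The answer consists of non-touching regions containing almost all $c_{j_k}$ and almost all $c_{j'_k}$. Thus $x\neq x'$. Symmetrically, $x\ne x'$ implies $y\ne y'$.

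So $\Gamma$ is the graph of a homeomorphism $X\to Y$, which we again call $h$.

Finally, let $x\in a_i\cap U$ and $x\in c_j$. By (i), $c_j\le a_i$. Hence $d_j\le b_i$, and (i) gives $h(x)\in b_i$. By density $h(a_i)\subseteq b_i$. Likewise $h(a_i^*)\subseteq b_i^*$, so $h(a_i)=b_i$. ∎

## 4. Coding numbers and sequences

In this section $X$ is any compact space, and $M$ is a closed connected manifold of dimension at least two. Representing numbers by counting components is an idea of Grzegorczyk [G]; see also [N]. We need the coding to be correct in every complete model of one sentence.

A region is connected exactly when it is not the join of two nonzero non-touching regions. A *piece* of $u$ is a nonzero connected region $e\le u$ that does not touch $u-e$. Equivalently, it is a nonempty connected clopen subset of $u$. Distinct pieces are disjoint. We use the following fact repeatedly.

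**(P)** *If nonzero connected regions lie in pairwise disjoint open sets, or are pieces of a single region, then they are exactly the pieces of their join.*

Indeed, each of them is clopen in the join, and their union is dense in it.

### Numbers

Call $u$ a *numeral* if it satisfies two first-order conditions:

- $u$ is the join of its pieces;
- if $v\le u$ and every piece of $u$ lies below $v$ or below $v^*$, then $v$ does not touch $u-v$.

In any $X$, a region with finitely many components is a numeral. In $M$ the converse holds. If $u$ has infinitely many pieces, choose a convergent sequence of points from distinct pieces. The join $v$ of every second one of these pieces touches $u-v$.

For numerals we define three relations.

- $u\sqsubseteq w$ means that $u\le w$ and each piece of $w$ contains exactly one piece of $u$.
- $u\approx v$ means that there are numerals $u',v',w$ with $u'\sqsubseteq u$, $u'\sqsubseteq w$, $v'\sqsubseteq w$ and $v'\sqsubseteq v$.
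- $u\prec v$ means that $u\approx v'$ for some $v'<v$ that does not touch $v-v'$.

In $M$, we have $u\approx v$ exactly when $u$ and $v$ have the same number of pieces. For the nontrivial direction, choose distinct interior points in all the pieces and pair those of $u$ with those of $v$. The homeomorphism group of $M$ is $k$-transitive for every $k$. So the pairs lie in the interiors of disjoint closed balls. Let $w$ be the union of these balls, and let $u',v'$ be unions of small balls around the chosen points.

### Sequences

For a triple of regions $p=(c,r,w)$ and a numeral $u$, let $p[u]$ be the join of all connected regions $g$ such that

- $g\ll c$ or $g\ll c^*$, and
- $g$ contains a piece $e$ of $r$ with $e\wedge w\approx u$.

This is a first-order definable function. In $M$ it depends only on the number $k$ of pieces of $u$, and we write $p[k]$.

**Lemma 3.** *In $M$, the sequences $(p[k])_{k\in\omega}$ are exactly the thin sequences.*

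*Proof.* Each $p[k]$ is the closure of a union of components of $M\setminus\partial c$. Its boundary therefore lies in $\partial c$.

Conversely, let $(a_k)$ be thin. By Lemma 1, choose $c$ with $\partial a_k\subseteq\partial c$ for all $k$. Each component $W$ of $M\setminus\partial c$ is contained in $a_k$ or disjoint from it.

For each pair with $W\subseteq a_k$, choose a closed ball $e_{W,k}\subseteq W$, in such a way that all these balls lie in pairwise disjoint open sets. Let $r$ be their join. Choose $k$ disjoint closed balls inside each $e_{W,k}$, and let $w$ be the join of all of these. By (P), $p[k]$ is the closure of $\bigcup\{W:W\subseteq a_k\}$, which is $a_k$. ∎

Let $\theta$ be the conjunction of the following five sentences.

1. For every numeral $u$ there is $w$ such that the relation $e\wedge w\prec f\wedge w$ strictly linearly orders the pieces $e,f$ of $u$. Moreover, for every $v$, the set of pieces of $u$ below $v$ is empty or has a least and a greatest element.
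2. For numerals $u,v$, we have $u\approx v$ if and only if either $u=v=0$, or $u-e\approx v-f$ for some pieces $e$ of $u$ and $f$ of $v$.
3. For every numeral $u$ there is a numeral $v$ with $u\prec v$.
4. For every triple $p$, numeral $u$ and region $a$, there is a triple $p'$ with $p'[u]=a$ and $p'[v]=p[v]$ for all $v\prec u$.
5. There is $p$ with $p[u]\ne0$ for all numerals $u$.

All five hold in $\mathrm{RC}(M)$. For sentence 1, put different numbers of balls in the different pieces. Sentences 4 and 5 follow from Lemma 3.

**Lemma 4.** *In every $\mathrm{RC}(X)$ satisfying $\theta$, the same formulas interpret standard second-order arithmetic, together with all finite sequences of regions.*

*Proof.* By completeness, every set of pieces of $u$ is the set of pieces below some $v$. A linear order in which every nonempty subset has a least and a greatest element is finite. So sentence 1 makes the numerals exactly the regions with finitely many components.

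By sentence 2 and induction, $\approx$ means "having equally many pieces". By sentence 3, the numerals modulo $\approx$, ordered by $\prec$, form $(\omega,<)$. By sentence 4 and induction, every finite sequence of regions is an initial segment of some $(p[k])$. Addition and multiplication are then definable by recursion, using finite sequences of numerals.

Let $p$ code the set $\{k:p[k]\ne0\}$. Given $S\subseteq\omega$, take $p=(c,r,w)$ as in sentence 5. Replace $r$ by the join of those pieces $e$ for which $e\wedge w$ is a numeral with size in $S$. By (P), the new triple codes $S$. ∎

## 5. The axiom

Closed subsets of $\mathbb R^N$ are coded in second-order arithmetic by the rational open balls that they miss. Continuous maps between compact sets, regions of a compact set, and sequences of regions are coded in the usual way. The topological notions used below are all expressible in terms of these codes.

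**Lemma 5.** *For each closed $n$-manifold $M$, $n\ge2$, there is a formula $\Phi$ of second-order arithmetic that holds of some compact $Y\subseteq\mathbb R^N$, and only of sets homeomorphic to $M$.*

*Proof.* For a sphere, take its equation. In general we follow the counting idea of Cheeger and Kister [CK].

Embed $M$ in $\mathbb R^N$. Let $r:P\to M$ be a retraction of a neighbourhood $P$ that is a finite union of closed rational cubes. For a small rational $\eta>0$, choose a polynomial map $r_0$ with rational coefficients such that $|r-r_0|<\eta$ on $P$. Let $\Phi(Y)$ say that $Y\subseteq P$ is a closed $n$-manifold and that some retraction $r':P\to Y$ satisfies $|r'-r_0|<\eta$. Then $\Phi(M)$ holds.

If $\Phi(Y)$ holds, the maps $r|Y$ and $r'|M$ move points by less than $2\eta$. Join their two composites to the identity by straight segments, and apply $r$ or $r'$ respectively. For small $\eta$ these homotopies are defined. Their tracks, and the $r$-images of their tracks, have diameters tending to $0$ with $\eta$, uniformly in $Y$. So for small $\eta$ the α-approximation theorem gives $Y\cong M$. ∎

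### Closed manifolds

Let $\bar a$ range over finite sequences of regions of the algebra, and $\bar b$ over coded finite sequences of regions of a coded compact set $Y$. Let $T_Y(\bar a,\bar b)$ be the formula obtained by writing out $\bar a\sim_7\bar b$ as follows.

- On the left, quantify over triples $p$ in place of thin sequences.
- On the right, quantify over codes for thin sequences in $Y$.
- Express $\sim_0$ by saying that two finite meets of listed regions and their complements touch on the left exactly when the corresponding meets touch on the right.

By Lemma 4 this is a first-order formula. By Lemma 3 and Proposition 2, whenever $\Phi(Y)$ holds,
$$\mathrm{RC}(M)\models T_Y(\bar a,\bar b)\iff\text{some homeomorphism }M\to Y\text{ carries }\bar a\text{ to }\bar b. \tag{2}$$

**Definition.** The sentence $\sigma_M$ says that $1$ is bounded, that $\theta$ holds, and that there is $Y$ with $\Phi(Y)$ such that:

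- $T_Y$ relates the two empty sequences;
- $T_Y$-related sequences have the same length and the same inclusions and contacts between their entries;
- if $T_Y(\bar a,\bar b)$, then for every $a$ there is $b$ with $T_Y(\bar aa,\bar bb)$, and for every $b$ there is such an $a$.

By (2), $\mathrm{RC}(M)\models\sigma_M$.

Now suppose $\mathrm{RC}(X)\models\sigma_M$. Then $X$ is compact, and its interpreted arithmetic is standard by Lemma 4. So the witness $Y$ really is homeomorphic to $M$. Whatever relation $T_Y$ defines in $\mathrm{RC}(X)$, it is a back-and-forth system between $\mathrm{RC}(X)$ and $\mathrm{RC}(Y)$ for inclusion and contact. The Boolean operations are definable from inclusion. Hence $\mathrm{RC}(X)\equiv_{\infty\omega}\mathrm{RC}(M)$.

This proves $1\Rightarrow3$ in Theorem A for closed $M$. The implications $3\Rightarrow2\Rightarrow1$ are immediate.

### Euclidean space

In a compact space $Z$, a region $d$ misses $a\cap b$ exactly when $d=d_1\vee d_2$, where $d_1$ misses $a$ and $d_2$ misses $b$. To find $d_1$ and $d_2$, split $d$ along a region that is a neighbourhood of $d\cap b$ and misses $a$.

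So "$a\cap b$ is a single point" is first-order. It says that $a$ touches $b$ and that no two non-touching regions both meet $a\cap b$.

Suppose $a\cap b=\{z\}$, with $z$ not isolated. Taking closures identifies the Boolean algebras $\mathrm{RC}(Z\setminus\{z\})$ and $\mathrm{RC}(Z)$. The structure of the first is uniformly definable in the second from $a$ and $b$:

- a region is bounded if and only if it misses $a\cap b$;
- $d$ touches $d'$ in $Z\setminus\{z\}$ if and only if some bounded $e\le d$ touches $d'$ in $Z$.

Conversely, for noncompact $X$, contact in the one-point compactification $X^+$ is definable in $\mathrm{RC}(X)$. Two regions touch in $X^+$ if and only if they touch in $X$ or are both unbounded.

Let $\sigma_{\mathbb R^n}$ say that $1$ is unbounded, that $\mathrm{RC}(X^+)\models\sigma_{S^n}$, and that for some $a,b$ the bounded regions are exactly those missing $a\cap b$ in $X^+$. The last clause says that $a\cap b=\{\infty\}$. Two balls tangent at $\infty$ show that $\mathrm{RC}(\mathbb R^n)$ satisfies this sentence.

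In any complete model, a back-and-forth system matches $a,b$ with two regions of $S^n$ that meet in a single point. Uniform definability then gives $\mathrm{RC}(X)\equiv_{\infty\omega}\mathrm{RC}(\mathbb R^n)$. This proves the equivalences in Theorem A for $\mathbb R^n$.

Matching in the other direction shows the following.

**(Q)** *The spaces whose algebras satisfy $\sigma_{S^n}$ are exactly the one-point compactifications of the spaces whose algebras satisfy $\sigma_{\mathbb R^n}$.*

Since $S^n$ minus any point is $\mathbb R^n$, it suffices to prove Theorem B for closed manifolds.

*Proof of Theorem C.* A definable relation is invariant, and its definition translates into second-order arithmetic.

Conversely, let $R$ be invariant and definable in second-order arithmetic. Take $Y$ to be the standard sphere, identified with $\mathbb R^n\cup\{\infty\}$. By (2), $\bar a\in R$ if and only if there are regions $a',a''$ and coded regions $\bar b,b',b''$ of $Y$ such that
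$$a'\cap a''=\{\infty\},\qquad b'\cap b''=\{\infty\},\qquad T_Y(\bar aa'a'',\bar bb'b''),\qquad \bar b\in R.$$
This is a first-order condition. ∎

## 6. When the axiom is categorical

In Sections 6 and 7, $M$ is a closed connected manifold of dimension at least two.

**Proposition 6.** *Suppose $\mathrm{RC}(X)\models\sigma_M$. Then:*

(a) *$X$ is locally connected and has no isolated points;*

(b) *$X$ is ccc;*

(c) *every closed nowhere dense subset of $X$ is metrizable;*

(d) *given countably many continuous real functions on $X$, there is a continuous surjection $h:X\to M$ on whose fibres they are all constant.*

*Proof.* Every sentence true in $\mathrm{RC}(M)$ holds in $\mathrm{RC}(X)$, and Lemma 4 applies to $X$.

(a) The algebra is atomless. Also, whenever $a\ll b$ there is a numeral $u$ with $a\le u\le b$. For $x\in\operatorname{int}a$, the piece of $u$ containing $x$ is a connected neighbourhood of $x$ inside $b$.

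(b) In $M$, the pieces of a region $r$ form a thin family, because their boundaries lie in $\partial r$. So the sentence "for every $r$ there is $p$ such that each piece of $r$ equals some $p[k]$" holds in $M$, and hence in $X$. Given disjoint nonempty open subsets of $X$, use the numerals in (a) to choose a nonzero connected region in each. By (P) these regions are the pieces of their join. So there are countably many.

(c) Consider the following statement, which is first-order by (1).

> For every $a$ there is $p$ with this property: whenever $b$ does not touch $c$, there are $k$ and $d$ such that $\partial a\subseteq\operatorname{int}d$, $\ b\wedge d\le p[k]$, and $p[k]$ does not touch $c$.

It holds in $M$. To see this, choose regions $B_k$ such that, for any non-touching $b$ and $c$, some $B_k$ contains $b$ and misses $c$. Let $d_k$ be the closure of the open $2^{-k}$-neighbourhood of $\partial a$. The sequence $(B_k\wedge d_k)$ is locally finite off $\partial a$. It is therefore thin, and Lemma 3 gives $p$.

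In $X$, the statement implies that for distinct $x,y\in\partial a$ there is $k$ with $x\in\operatorname{int}p[k]$ and $y\notin p[k]$. Thus the compact space $\partial a$ has a coarser second countable Hausdorff topology, and so is metrizable. Now apply Lemma 1.

(d) For each given function $f$ and rationals $s<t$, choose non-touching regions containing $\{f\le s\}$ and $\{f\ge t\}$. Run the back-and-forth system for $\omega$ steps. This gives an isomorphism $\iota:B\to B'$ between countable contact subalgebras of $\mathrm{RC}(M)$ and $\mathrm{RC}(X)$. We arrange that $B'$ contains the chosen regions and that the interiors of members of $B$ form a base of $M$.

Fix $x\in X$. The $b\in B$ with $x\in\operatorname{int}\iota b$ form a proper filter, so they have a common point $h(x)$.

If $x\in\iota b$, then $h(x)\in b$. Otherwise choose $e\in B$ that misses $b$ and has $h(x)$ in its interior. Then $x\in\operatorname{int}\iota(e^*)$, so $h(x)\in e^*$, a contradiction. Thus $h(\iota b)\subseteq b$ for all $b\in B$.

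If $h(x)\in\operatorname{int}b$, then $x\notin\iota(b^*)$, so $\iota b$ is a neighbourhood of $x$ mapped into $b$. Hence $h$ is continuous. Its image meets every nonzero $b\in B$, so it is onto. Non-touching members of $B'$ have disjoint images, so the given functions are constant on the fibres of $h$. ∎

*End of the proof of Theorem A.* If $X$ is compact and metrizable, apply (d) to countably many functions that separate points. Then $h$ is a homeomorphism.

If $X$ is metrizable and $\mathrm{RC}(X)\models\sigma_{\mathbb R^n}$, then $X$ is ccc by (Q) and (b). Hence $X$ is second countable and $X^+$ is metrizable. So $X^+\cong S^n$ and $X\cong\mathbb R^n$. ∎

The next proposition gives $3\Rightarrow1$ in Theorem B. Its proof is related to Kunen's analysis of Lusin spaces [Ku].

**Proposition 7.** *If $\mathrm{RC}(X)\models\sigma_M$ and $X$ is not metrizable, then there is a Suslin line or a Lusin set.*

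*Proof.* **Step 1.** We find an uncountable $L\subseteq X$ that meets each nowhere dense set in a countable set.

No countable family of continuous functions separates the points of $X$. So for $\xi<\omega_1$ we can choose points $x_\xi,y_\xi$ and continuous real functions $f_\xi$ with
$$f_\xi(x_\xi)=0,\qquad f_\xi(y_\xi)=1,\qquad f_\eta(x_\xi)=f_\eta(y_\xi)\quad\text{for }\eta<\xi.$$

Let $F$ be closed and nowhere dense. If $x_\xi,y_\xi\in F$, then $\sup_F|f_\xi-f_\eta|\ge\frac12$ for all $\eta<\xi$. By (c), the Banach space $C(F)$ is separable. Hence $F$ contains both $x_\xi$ and $y_\xi$ for only countably many $\xi$.

If some closed nowhere dense set contains $x_\xi$ for all $\xi$ in an uncountable set $S$, take $L=\{y_\xi:\xi\in S\}$. Otherwise take $L=\{x_\xi:\xi<\omega_1\}$. In both cases $L$ is uncountable, because points are nowhere dense.

**Step 2.** Suppose there is a nonempty open $W$ such that every continuous real function on $X$ is locally constant on a dense open subset of $W$. We show that there is a Suslin line.

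Let $\mathcal A_k$, $k\in\omega$, be maximal antichains of regular open subsets of $W$. Choose continuous $g_k\ge0$ on $X$ such that $\{g_k>0\}$ is a dense subset of $\bigcup\mathcal A_k$. Apply (d) to these functions, obtaining $h:X\to M\subseteq\mathbb R^N$.

The map $h$ has finitely many coordinates, so it is locally constant on a dense open subset of $W$. Hence every nonempty open subset of $W$ contains a connected set $C$, with nonempty interior, on which all the $g_k$ are constant. These constants are positive. Being connected, $C$ therefore lies in a single member of each $\mathcal A_k$.

So the $\mathcal A_k$ have a common refinement. The regular open algebra of $W$ is thus complete, atomless, ccc and $\omega$-distributive. Such an algebra is called a Suslin algebra, and one exists if and only if a Suslin line exists [Je].

**Step 3.** Suppose there is no such $W$. Then every nonempty open set contains a nonempty open $U$ for which some continuous $g:X\to\mathbb R$ is nonconstant on each nonempty open subset of $U$. A maximal disjoint family of such sets $U$ is countable and has dense union. So $L\cap U$ is uncountable for one of them.

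Let $D\subseteq\mathbb R$ be closed and nowhere dense. Then $U\cap g^{-1}(D)$ is nowhere dense. Otherwise it would contain a connected set with nonempty interior, and $g$ would be constant on that set.

So only countably many points of $L\cap U$ map into $D$. Taking $D$ to be a point shows that $g(L\cap U)$ is uncountable. It is therefore a Lusin set. ∎

## 7. Non-metrizable models

The implication $1\Rightarrow2$ in Theorem B is trivial. For $2\Rightarrow3$, we use a Lusin set or a Suslin line to build a non-metrizable compact $X$ with $\mathrm{RC}(X)\equiv_{\infty\omega}\mathrm{RC}(M)$.

We do this by repeatedly blowing up points. This method of building non-metrizable compacta goes back to Filippov and Fedorchuk. Our task is to control the algebra of regions.

### Tame maps

For a continuous surjection $p:Y\to Z$ of compact spaces, put
$$S(p)=\{z:|p^{-1}(z)|>1\},\qquad A(p)=\{a\in\mathrm{RC}(Z):\partial a\cap S(p)=\emptyset\}.$$
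Then $A(p)$ is a Boolean subalgebra.

The map $p$ is closed, so every neighbourhood of a one-point fibre $p^{-1}(z)$ contains the preimage of a neighbourhood of $z$. For $a\in A(p)$, it follows that $p^{-1}a$ is the closure of $p^{-1}(\operatorname{int}a)$. Hence $p^{-1}:A(p)\to\mathrm{RC}(Y)$ is a Boolean embedding that preserves and reflects contact. Moreover, for a further surjection $q$ onto $Y$,
$$a\in A(pq)\ \Longrightarrow\ a\in A(p)\text{ and }p^{-1}a\in A(q). \tag{3}$$

Let $Y$ and $Z$ be metrizable. Call $p$ *tame* if its fibres are connected and, for each finite subalgebra $A_0\subseteq A(p)$, it is a uniform limit of homeomorphisms $h$ with $h(p^{-1}a)=a$ for all $a\in A_0$.

Let $Z$ be a closed manifold and $z\in Z$. Let $K$ be a round closed ball or a straight segment in a chart around $z$. Such a set is cellular: for every neighbourhood $O$ of $K$, there is a continuous surjection $Z\to Z$ that is the identity outside $O$ and has $K$ as its only nontrivial fibre [Dav]. In particular there is a continuous surjection $p:Z\to Z$ whose only nontrivial fibre is $p^{-1}(z)=K$. We call $p$ a *blow-up* of $z$ into a ball or a segment.

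**Lemma 8.** *Blow-ups are tame. Composites of tame maps are tame. If $Z_0\leftarrow Z_1\leftarrow\cdots$ has tame bonding maps, then the projection from its limit $Z_\infty$ to $Z_0$ is tame.*

*Proof.* Connectedness of fibres is preserved by composites and inverse limits of surjections between compact spaces.

Let $p$ be a blow-up of $z$, and fix $A_0$. Choose a small connected open $W\ni z$ that misses the boundaries of all members of $A_0$. Let $q$ collapse exactly $K$ and be the identity outside $p^{-1}W$. Then $h=pq^{-1}$ is a well-defined homeomorphism that agrees with $p$ outside $p^{-1}W$. It has the required properties.

Composites are handled by (3).

The last assertion is a relative form of Brown's theorem on inverse limits [Br], and we use the Baire category proof due to Ancel. Write $p_k:Z_\infty\to Z_k$ and $p^l_k:Z_l\to Z_k$ for the projections, and fix a finite subalgebra $A_0\subseteq A(p_0)$.

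Let $H_k$ consist of the maps $hp_k$, where $h:Z_k\to Z_0$ is a homeomorphism with $h((p_0^k)^{-1}a)=a$ for all $a\in A_0$. Let $H$ be the uniform closure of $\bigcup H_k$. It is a complete metric space containing $p_0$. By (3) and the tameness of $p^l_k$, we have $H_k\subseteq\overline{H_l}$ for $k\le l$.

The diameters of the fibres of $p_l$ tend uniformly to $0$. So, for each $\varepsilon>0$, the maps whose fibres all have diameter less than $\varepsilon$ form a dense open subset of $H$. By Baire's theorem the injective maps are dense in $H$.

Every $f\in H$ is onto and satisfies $f(p_0^{-1}a)\subseteq a$ for all $a\in A_0$. If $f$ is injective it is a homeomorphism, and the inclusions for $a$ and $a^*$ together give equality. ∎

### Moving a small set

Call a set *sparse* if it meets every nowhere dense set in a countable set. The next proof adapts the Galvin–Mycielski–Solovay argument for sets of strong measure zero.

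**Lemma 9.** *Let $A_0\subseteq\mathrm{RC}(M)$ be finite, and let $F$ be the union of the boundaries of its members. Let $L\subseteq M\setminus F$ be sparse, and let $E\subseteq M$ be closed and nowhere dense. Then some homeomorphism $h$ of $M$ preserves every member of $A_0$ and satisfies $h(L)\cap E=\emptyset$.*

*Proof.* Given numbers $\varepsilon_k>0$, we can cover $L$ by sets $I_k$ of diameter less than $\varepsilon_k$. Use the even indices for balls around the points of a countable dense set, and the odd indices for the countably many remaining points of $L$. Splitting $\omega$ into infinitely many infinite sets, we can arrange that each point of $L$ lies in infinitely many $I_k$.

Let $H$ be the Polish group of homeomorphisms preserving every member of $A_0$, with a complete metric. For $y\notin F$, the set $\{h\in H:h(y)\notin E\}$ is open. It is also dense, since we can compose with a homeomorphism supported in a small ball that misses $F$.

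Let $K_0\subseteq K_1\subseteq\cdots$ be nonempty compact sets with union $M\setminus F$. Fix $k$ and a nonempty open $O\subseteq H$. By compactness of $K_k$, there are $\varepsilon>0$ and finitely many nonempty open sets $O'\subseteq H$ such that:

- each $O'$ has diameter less than $2^{-k}$ and closure inside $O$;
- for every $I\subseteq K_k$ of diameter less than $\varepsilon$, one of the sets $O'$ consists of maps $h$ with $h(I)\cap E=\emptyset$.

Start with $O=H$ and iterate, using $K_k$ at step $k$. This gives a finitely branching tree of open sets. Let $\varepsilon_k$ be the least $\varepsilon$ used at step $k$, and choose sets $I_k$ as in the first paragraph.

Follow a branch that, at step $k$, moves $I_k\cap K_k$ off $E$. The sets on this branch have a common element $h$. Every point of $L$ lies in some $I_k\cap K_k$, so $h(L)\cap E=\emptyset$. ∎

### Towers

**Proposition 10.** *Let $(X_\alpha,\pi^\beta_\alpha)_{\alpha\le\beta<\omega_1}$ be an inverse system with $X_0=M$, with inverse limits at limit stages, and with every $\pi^{\alpha+1}_\alpha$ tame and not injective. Let $X$ be its limit, with projections $\pi_\alpha$. Suppose that:*

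(T1) *each $S(\pi_\alpha)$ is sparse in $X_\alpha$;*

(T2) *for each closed nowhere dense $F\subseteq X$ there is $\alpha$ with $\pi_\alpha(F)\cap S(\pi_\alpha)=\emptyset$.*

*Then $X$ is not metrizable, and $\mathrm{RC}(X)\equiv_{\infty\omega}\mathrm{RC}(M)$.*

*Proof.* The open sets $\{(x,y):\pi_\alpha x\ne\pi_\alpha y\}$ form a strictly increasing $\omega_1$-chain in $X^2$. So the compact space $X$ is not metrizable.

By Lemma 8 and induction, every $\pi^\beta_\alpha$ is tame. In particular every $X_\alpha$ is homeomorphic to $M$.

Consider all maps $\pi=g\pi_\alpha$, where $g:X_\alpha\to M$ is a homeomorphism. We show that the restrictions of $\pi^{-1}$ to finite subalgebras $A_0\subseteq A(\pi)$ form a back-and-forth system.

*Adding $a\in\mathrm{RC}(M)$.* Apply Lemma 9 with $L=S(\pi)$ and $E=\partial a$, and put $\pi'=h\pi$. Then $A_0\cup\{a\}\subseteq A(\pi')$, and $\pi'^{-1}$ agrees with $\pi^{-1}$ on $A_0$.

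*Adding $b\in\mathrm{RC}(X)$.* By (T2), choose $\beta\ge\alpha$ such that every point of $\partial b$ is a whole fibre of $\pi_\beta$. The map $p=g\pi^\beta_\alpha$ is tame. So there is a homeomorphism $h:X_\beta\to M$ with $h(p^{-1}a)=a$ for all $a\in A_0$. Put $\pi'=h\pi_\beta$. By (3), $A_0\subseteq A(\pi')$, and $\pi'^{-1}$ agrees with $\pi^{-1}$ on $A_0$.

Each nontrivial fibre of $\pi'$ is connected and misses $\partial b$. Hence $\operatorname{int}b$ and $b$ are unions of fibres. Therefore $\pi'(\operatorname{int}b)$ is open, and $a=\pi'(b)$ is a region with $\partial a\subseteq\pi'(\partial b)$. Thus $a\in A(\pi')$ and $\pi'^{-1}a=b$. ∎

### A tower from a Lusin set

Both $\mathbb R$ and $M$ have dense $G_\delta$ subsets homeomorphic to the irrationals. So a Lusin set yields a sparse set $\{y_\alpha:\alpha<\omega_1\}$ of distinct points of $M$.

At stage $\alpha$, exactly one point of $X_\alpha$ lies over $y_\alpha$. Blow it up into a segment.

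A segment is nowhere dense because $n\ge2$. Hence each blow-up is *irreducible*: every nonempty open set contains a whole fibre. This property passes to composites and inverse limits. Irreducible maps of compact spaces send closed nowhere dense sets to nowhere dense sets.

So a closed nowhere dense subset of $X_\alpha$, or of $X$, projects to a subset of $M$ that contains only countably many $y_\beta$. The set $S(\pi_\alpha)$ consists of the single points over the $y_\beta$ with $\beta\ge\alpha$. Both (T1) and (T2) follow.

### A tower from a Suslin line

A Suslin line yields a normal Suslin tree [Je]. Delete its root and call the result $T$. The tree $T$ has height $\omega_1$, countably infinite levels $T_\alpha$, and no uncountable antichain. Every node has infinitely many immediate successors and has extensions at all higher levels. A node at a limit level is determined by its predecessors.

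We build the tower together with distinct points $x_t\in X_\alpha$ for $t\in T_\alpha$. These points will be dense in $X_\alpha$, and $x_t$ will project to $x_s$ whenever $s<t$. Start with any countable dense subset of $M$.

At a successor stage, blow up the points $x_t$, $t\in T_\alpha$, into balls, one after another. Let $X_{\alpha+1}$ be the limit. By Lemma 8, $\pi^{\alpha+1}_\alpha$ is tame. Its fibre $B_t$ over $x_t$ is a nonzero region. The union of the $B_t$ is dense, because every neighbourhood of a one-point fibre contains the preimage of a nonempty open set. Index a countable dense subset of $B_t$ by the immediate successors of $t$.

At a limit stage, let $x_t$ be the thread $(x_s)_{s<t}$. The stated properties of $T$ make these points distinct and dense.

Only points lying over the $x_t$ are ever blown up. So $S(\pi_\alpha)=\{x_t:t\in T_\alpha\}$. This set is countable, which gives (T1).

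For (T2), let $F\subseteq X$ be closed and nowhere dense, and put
$$D=\bigcup_\alpha\{t\in T_\alpha:x_t\notin\pi_\alpha(F)\}.$$
This set is upward closed in $T$.

Every $s\in T_\alpha$ has an extension in $D$. Indeed, $\pi_\alpha^{-1}(x_s)$ has nonempty interior. So it contains a set $\pi_\beta^{-1}(O)$ that misses $F$, with $\beta>\alpha$ and $O$ nonempty and open. Any $t\in T_\beta$ with $x_t\in O$ extends $s$ and lies in $D$.

The minimal elements of $D$ form an antichain, so they all lie below some level $\alpha$. Each $s\in T_\alpha$ has an extension in $D$, and therefore lies above one of these minimal elements. Hence $T_\alpha\subseteq D$, which is (T2).

In both cases Proposition 10 gives a compact space $X\not\cong M$ with $\mathrm{RC}(X)\equiv_{\infty\omega}\mathrm{RC}(M)$. By de Vries duality the two algebras are not isomorphic. Together with (Q), this completes the proof of Theorem B. ∎

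## 8. Proof of Theorem D

We use two known results.

- **Adian–Rabin** [Ra]. It is undecidable whether a finite presentation defines the trivial group.
- **Walsh** [W]. Let $P$ be a compact connected PL manifold of dimension at least three, and let $Q$ be a compact connected polyhedron. A map $P\to Q$ is homotopic to a surjection with connected fibres if and only if it is surjective on fundamental groups.

From a finite presentation, compute a finite connected simplicial complex $K$, of dimension at most two, with that fundamental group. After barycentric subdivision $K$ is *flag*: pairwise adjacent vertices span a simplex.

Take a variable $a_v$ for each vertex $v$. Let $\varphi_K$ say:

- each $a_v$ is nonzero and connected;
- $\bigvee_v a_v=1$;
- for $u\ne v$, the region $a_u$ touches $a_v$ exactly when $uv$ is an edge.

Two nonempty connected regions touch exactly when their join is connected. So $\varphi_K$ can be written in $\mathcal Bc$, and hence in $\mathcal Cc$. Let $\varphi_K^\circ$ be the $\mathcal Cc^\circ$-formula that instead requires each $a_v$ to have connected interior. It implies $\varphi_K$. It now suffices to prove two claims.

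**If $K$ is simply connected, then $\varphi_K^\circ$ is satisfiable.** By Walsh's theorem there is a continuous surjection $f:S^n\to|K|$ with connected fibres.

Let $O_v\subseteq|K|$ be the set where the barycentric coordinate of $v$ exceeds $1/4$. These connected open sets cover $|K|$. They intersect for adjacent vertices, and have disjoint closures for distinct non-adjacent vertices.

The sets $f^{-1}(O_v)$ are connected and open. They remain connected when the point $\infty$ is removed. Their closures in $\mathbb R^n$ satisfy $\varphi_K^\circ$.

**If $\varphi_K$ is satisfiable, then $K$ is simply connected.** Let regions $a_v\subseteq\mathbb R^n$ satisfy it. Enlarge them to connected open sets $U_v$ that are still disjoint for distinct non-adjacent vertices. Choose a partition of unity $(\lambda_v)$ with $\lambda_v>0$ exactly on $U_v$. Since $K$ is flag, this defines a map $\lambda:\mathbb R^n\to|K|$. It sends $U_v$ into the open star of $v$.

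Let $v_0,\dots,v_m=v_0$ be an edge loop. Consecutive sets $U_{v_i}$ intersect. So there is a loop $\gamma$ in $\mathbb R^n$ whose successive segments lie in $U_{v_0},\dots,U_{v_m}$.

Open stars are contractible, and the open stars of adjacent vertices have path-connected intersection. Hence $\lambda\gamma$ is freely homotopic to the edge loop. Since $\gamma$ is null-homotopic, so is the edge loop.

Thus each of the two formulas is satisfiable over $\mathrm{RC}(\mathbb R^n)$ exactly when the presented group is trivial. ∎
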